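\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbf F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sto}{\rightsquigarrow}

\title{The Two Groups of a Finite Skew Brace\\ up to a Common Direct Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

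\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of finite groups $G$, $N$ for which there is a finite
group $C$ such that $N\times C$ and $G\times C$ are the additive and the
multiplicative group of a skew brace. The answer depends only on composition
factors. Every pair of soluble groups of the same order occurs, with $C$
soluble. Factors isomorphic to $\PSL_2(7)$ can be created and removed freely,
and every other change of composition factors comes from the maximal
factorizations of almost simple groups.
\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification (2020).}
16T25, 20D40, 20B15, 12F10.}

\smallskip
\noindent{\small\textit{Keywords.} Skew brace, realizable pair, regular
subgroup, holomorph, Hopf--Galois structure, group factorization.}

\section{Introduction}

Let $G$ and $N$ be finite groups of the same order. The pair $(G,N)$ is called
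\emph{realizable} if $\Hol(N)=N\rtimes\Aut(N)$ has a regular subgroup
isomorphic to $G$. The realizability problem asks which pairs have this
property.

Two theories lead to this problem. A \emph{skew brace} is a set $B$ carrying
two group laws $+$ and $\circ$ related by
$a\circ(b+c)=(a\circ b)-a+(a\circ c)$, and $(G,N)$ is realizable exactly when
some skew brace has $(B,+)\simeq N$ and $(B,\circ)\simeq G$ \cite{GV,SV}. By
the work of Greither and Pareigis \cite{GP} and Byott \cite{Byott1996}, it is
also realizable exactly when a Galois extension with group $G$ has a
Hopf--Galois structure of type $N$.

The problem has been studied one family of groups at a time. If $G$ is cyclic
of odd prime-power order \cite{Kohl} or non-abelian simple \cite{Byott2004},
then $N\simeq G$. There are $p$-groups $G$ for which $N$ cannot be abelian
\cite{Bachiller}. If $N$ is non-abelian simple and $G$ is soluble, then $N$ is
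$\PSL_2(q)$ or one of six other groups \cite{Tsang}. If $N$ is nilpotent, then
$G$ is soluble \cite{Byott2015}, and it is enough that $N'$ be nilpotent
\cite{Damele}. The main candidate for a general law was Byott's conjecture
that $G$ is soluble whenever $N$ is. Byott showed that $\PSL_2(7)$ is the only
non-abelian composition factor of a minimal counterexample \cite{Byott2024},
and Di Matteo, Ferrara and Trombetti then constructed a counterexample
\cite{DFT}. This leaves the question of which general laws do relate the two
groups.

We answer this question for all laws that are insensitive to a common direct
factor. Call $(G,N)$ \emph{stably realizable} if $(G\times C,N\times C)$ is
realizable for some finite group $C$. We determine all stably realizable
pairs, with no hypothesis on either group. As a consequence we obtain all the
inequalities $f(B,\circ)\le f(B,+)$, with $f$ additive on direct products,
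that hold in every finite skew brace (Corollary~\ref{cor:invariants}). The
restrictions of \cite{Kohl} and \cite{Bachiller} disappear in the stable
setting, while that of \cite{Byott2004} survives for every non-abelian simple
group except $\PSL_2(7)$ (Corollary~\ref{cor:largest}). We do not decide when
$C$ can be taken trivial, and our group $C$ is in general insoluble if $G$ or
$N$ is.

The existence proof starts from the construction in \cite{DFT}, which we carry
out for an arbitrary transitive action through a holomorph. A second
construction, on a fibre product, runs in the opposite direction. Together
they allow any group extension, split or not, to be taken apart and
reassembled. This part is elementary. The converse reduces to factorizations
of primitive permutation groups and depends on the classification of finite
simple groups. Such factorizations were studied by Baumeister
\cite{Baumeister} and by Liebeck, Praeger and Saxl \cite{LPS2000}. We need the
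composition factors of the intersection of the two factors, so we give the
reduction in full.

All groups are finite. We write $[G]$ for the sum of the non-abelian
composition factors of $G$, with multiplicity, in the free abelian group on
the isomorphism types of non-abelian simple groups. Thus $[G]=0$ means that
$G$ is soluble. The \emph{defect} of a factorization $Y=AB$ into two subgroups
is
\[
 \delta(Y;A,B)=[A]+[B]-[A\cap B]-[Y].
\]
A factorization of an almost simple group is \emph{maximal} if both factors
are maximal subgroups not containing the socle. All maximal factorizations are
listed in \cite{LPS1990}.

\bigskip
\noindent{\bf Main Theorem}\quad
{\it Let $G$ and $N$ be finite groups of the same order. There exist a finite
group $C$ and a skew brace $B$ with
\[
 (B,+)\simeq N\times C,\qquad (B,\circ)\simeq G\times C
\]
if and only if
\begin{equation}\label{eq:main}
 [G]-[N]=z\,[\PSL_2(7)]+\delta_1+\dots+\delta_s,
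\end{equation}
where $z\in\mathbf Z$, $s\ge0$, and each $\delta_i$ is the defect of a maximal
factorization of an almost simple group.

If $G$ and $N$ have the same composition factors, with multiplicity, then $C$
can be chosen so that each of its composition factors occurs in $G$. In
particular, any two soluble groups of the same order form a stably realizable
pair with $C$ soluble, and any two $p$-groups of the same order do so with $C$
a $p$-group.}

\section{Construction of the skew braces}

Write $N\to G$ if $(G,N)$ is realizable and $N\sto G$ if it is stably
realizable. The arrows point from the additive to the multiplicative group.
Recall that $\Hol(N)$, as a permutation group on $N$, contains both the left
and the right translations. Put $L=\PSL_2(7)$.

\begin{lem}\label{lem:formal}
The relation $\sto$ is reflexive, transitive and compatible with direct
products, and $N\times D\sto G\times D$ implies $N\sto G$. Moreover, for every
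semidirect product $K\rtimes Q$,
\[
 K\rtimes Q\to K\times Q\qquad\text{and}\qquad K\times Q\to K\rtimes Q.
\]
\end{lem}

\begin{proof}
We have $N\to N$, and direct products of skew braces are skew braces. This
gives reflexivity and compatibility with products. Cancellation of $D$ holds
by definition. If $N\times C\to G\times C$ and $G\times D\to H\times D$, the
product of the two skew braces shows that
\begin{equation}\label{eq:transitive}
 N\times(C\times G\times D)\to H\times(C\times G\times D).
\end{equation}
The last two relations are well known. The group $K\times Q$ acts regularly on
$K\rtimes Q$ by $y\mapsto kyq^{-1}$, and $K\rtimes Q$ acts regularly on
$K\times Q$ by $(k',q')\mapsto(k\,{}^qk',qq')$. All these maps lie in the
respective holomorphs.
\end{proof}

The next proposition is the construction of \cite{DFT} in general form. There
$N=\F_2^3$ and $G=L$, and the additive group is a subgroup of index $3$ in the
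wreath product used here.

\begin{prop}\label{prop:up}
Let $G$ act transitively on a group $N$ of order $n$ through a homomorphism
from $G$ to $\Hol(N)$, and let $F$ be the stabilizer of $1$ in $G$. Then
$F\wr N\to F^{n-1}\rtimes G$ for a suitable action of $G$ on $F^{n-1}$.
Consequently $N\times F\sto G$.
\end{prop}

\begin{proof}
Write the action as $g\star x=\pi(g)\alpha_g(x)$, with $\pi(g)\in N$ and
$\alpha_g\in\Aut(N)$. Let $M=F\wr N$ be the group of pairs $(f,x)$, where
$f\colon N\to F$ and $x\in N$, with multiplication
\[
 (f,x)(f',x')=(f\cdot{}^xf',xx'),\qquad {}^xf'(y)=f'(x^{-1}y).
\]
Then $G$ acts on $M$ by the automorphisms
$\vartheta_g(f,x)=(f\circ\alpha_g^{-1},\alpha_g(x))$.

Choose $t_x\in G$ with $\pi(t_x)=x$ and $t_1=1$, and put
\[
 \beta_g(y)=t_y^{-1}\,g\,t_{g^{-1}\star y}\in F,
 \qquad c_g=(\beta_g,\pi(g))\in M.
\]
Since $g^{-1}\star y=\alpha_g^{-1}(\pi(g)^{-1}y)$, the first coordinate of
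$c_g\vartheta_g(c_h)$ takes the value
$\beta_g(y)\beta_h(g^{-1}\star y)=\beta_{gh}(y)$ at $y$. The second coordinate
is $g\star\pi(h)=\pi(gh)$. Hence
\begin{equation}\label{eq:cocycle}
 c_{gh}=c_g\,\vartheta_g(c_h).
\end{equation}

The subgroup $H=\{(f,1):f(1)=1\}\simeq F^{n-1}$ is invariant under every
$\vartheta_g$. By \eqref{eq:cocycle}, the formula
\[
 (u,g)\cdot m=c_g\,\vartheta_g(m)\,u^{-1}
\]
defines an action of $H\rtimes_\vartheta G$ on $M$ through $\Hol(M)$. The
orbit of $1$ is the union of the cosets $c_gH$. Now the cosets $mH$ are the
fibres of the map $(f,x)\mapsto(x,f(x))$ from $M$ onto $N\times F$. This map
sends $c_g$ to $(\pi(g),t_{\pi(g)}^{-1}g)$, which runs through $N\times F$ as
$g$ runs through $G$. So the action is transitive, and it is regular because
$|H||G|=|F|^n\,n=|M|$.

Together with Lemma~\ref{lem:formal}, this gives
\[
 N\times F^n\to F\wr N\to F^{n-1}\rtimes G\to F^{n-1}\times G,
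\]
and we cancel $F^{n-1}$.
\end{proof}

Proposition~\ref{prop:up} assembles extensions. The following one takes them
apart.

\begin{prop}\label{prop:down}
If $K$ is a normal subgroup of $G$, then $G\sto K\times G/K$.
\end{prop}

\begin{proof}
Put $Q=G/K$ and $n=|Q|$. Let $P$ be the group of all functions
$u\colon Q\to G$ whose values lie in a single coset $\bar u\in Q$, with
pointwise multiplication. Evaluation at $1$ is split by the constant
functions, so $P\simeq K^{n-1}\rtimes G$. The group $Q$ acts on $P$ by the
automorphisms ${}^qu(x)=u(q^{-1}x)$, which do not change $\bar u$. For
$u\in P$ define $e_u\in\Hol(P)$ by
\[
 e_u(m)=u\cdot{}^{\bar u}m.
\]
Then $e_ue_v=e_w$ with $w=u\cdot{}^{\bar u}v$, and $e_u(1)=u$. Hence
$E=\{e_u:u\in P\}$ is a regular subgroup of $\Hol(P)$.

The map $e_u\mapsto\bar u$ is a homomorphism from $E$ onto $Q$ with kernel
isomorphic to $K^n$. Choose a representative $t_x\in G$ of each $x\in Q$, and
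put $u_q(x)=t_x\,t_{q^{-1}x}^{-1}$. Then $u_q\in P$, $\bar u_q=q$ and
$u_q\cdot{}^qu_r=u_{qr}$. Thus $q\mapsto e_{u_q}$ is a splitting, and
$E\simeq K^n\rtimes Q$. We obtain
\[
 K^{n-1}\times G\to P\to E\to K^n\times Q,
\]
and we cancel $K^{n-1}$.
\end{proof}

\begin{theo}\label{thm:same}
If $G$ and $N$ have the same composition factors, with multiplicity, then
$N\times C\to G\times C$ for some group $C$ all of whose composition factors
occur in $G$.
\end{theo}

\begin{proof}
Let $K$ be normal in $G$. The action of $G$ on $G/K$ by left translations has
stabilizer $K$, so $K\times G/K\sto G$ by Proposition~\ref{prop:up}. The
reverse relation is Proposition~\ref{prop:down}. Let $D$ be the direct product
of the composition factors of $G$. Induction on the composition length gives
$D\sto G$ and $N\sto D$, whence $N\sto G$.

By \eqref{eq:transitive}, the group $C$ obtained in this way is a direct
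product of groups appearing in the chains of arrows above and of their direct
factors. Their composition factors all occur in $G$.
\end{proof}

It remains to produce the changes of composition factors that appear in
\eqref{eq:main}.

\begin{lem}\label{lem:moves}
For every factorization $Y=AB$ one has $Y\times(A\cap B)\sto A\times B$.
Moreover $C_{168}\sto L$ and $L\sto C_{168}$.
\end{lem}

\begin{proof}
The group $A\times B$ acts transitively on $Y$ by $y\mapsto ayb^{-1}$, and the
stabilizer of $1$ is isomorphic to $A\cap B$. So the first assertion follows
from Proposition~\ref{prop:up}.

The group $L$ is the product of a subgroup $D$ of order $8$ and a subgroup $F$
of order $21$, so $L\sto D\times F$. It also acts transitively on $\F_2^3$ by
affine transformations with stabilizer $F$; see \cite[Section~4]{Byott2024} or
\cite[Section~2]{DFT}. Hence $\F_2^3\times F\sto L$. By
Theorem~\ref{thm:same}, both soluble groups of order $168$ can be replaced by
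$C_{168}$.
\end{proof}

\section{Defects of factorizations}

Let $\cD$ be the set of all elements of the form on the right-hand side of
\eqref{eq:main}. It is closed under addition. In this section we prove that it
contains the defect of every factorization of a finite group.

For a prime $r$, we write $n_r$ for the $r$-part of an integer $n$. We
identify a non-abelian simple group $T$ with $\Inn(T)$. Standard facts on
simple groups and their subgroups are taken from \cite{Atlas,KL}. In
particular $\Out(T)$ is soluble and $|\Out(T)|<|T|$. We also use the following
three results.

\begin{enumerate}
\item[(F1)] (Guralnick \cite{Guralnick}.) If $T$ has a subgroup of prime-power
index $m>1$, then $T=\Alt(m)$, or $T=\PSL_n(q)$ with $n$ prime and
$m=(q^n-1)/(q-1)$, or $(T,m)$ is one of $(\PSL_2(11),11)$, $(M_{11},11)$,
$(M_{23},23)$, $(\PSU_4(2),27)$.

\item[(F2)] (Lucchini and Menegazzo \cite{LM}.) Every coset of $T$ in
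$\Aut(T)$ contains two elements of different orders.

\item[(F3)] (Liebeck, Praeger and Saxl \cite{LPS2000}.) Let $S<T$ have order
divisible by every odd prime divisor of $|T|$. Unless $T$ is $\PSL_3(3)$,
$\PSU_3(3)$ or $\PSL_2(p)$ with $p$ a Mersenne prime, $|S|$ is divisible by
every prime divisor of $|T|$, and \cite[Table~10.7]{LPS2000} applies. Hence
one of the following holds.
\begin{enumerate}
\item[(a)] $T$ is $\Alt(n)$ with $n\ne6$, $\PSL_2(p)$ with $p$ a Mersenne
prime, $\PSL_3(3)$, $\PSL_6(2)$, $\PSU_3(3)$, $\PSU_4(2)$, $\PSU_5(2)$,
$\PSp_4(7)$, $\Sp_6(2)$, $G_2(3)$, $M_{11}$, $M_{12}$, $M_{24}$, $HS$, $McL$,
$Co_2$ or $Co_3$.
\item[(b)] $T$ is $\PSU_3(5)$, $\PSU_4(3)$, $\PSU_6(2)$ or ${}^2F_4(2)'$, and
$|T:S|$ is divisible by $50$, $162$, $20736$ or $2304$, respectively.
\item[(c)] $T=\Alt(6)$ and $S\simeq\Alt(5)$.
\item[(d)] $T=\POm_8^+(2)$.
\item[(e)] $T$ is $\Sp_{2m}(q)$ with $m$ and $q$ even, or $\Omega_{2m+1}(q)$
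with $m$ even and $q$ odd, and $\Omega^-_{2m}(q)\trianglelefteq S$; or
$T=\PSp_4(q)$ and $\PSp_2(q^2)\trianglelefteq S$.
\item[(f)] $T=\POm^+_{2m}(q)$ with $m\ge4$ even, and
$\Omega_{2m-1}(q)\trianglelefteq S$.
\end{enumerate}
In (e) and (f) the subgroups are the natural ones, up to automorphisms of $T$.
\end{enumerate}

We say that a group $Q$ has a \emph{product action} on
$\Delta_1\times\dots\times\Delta_h$ if the action is induced by an action on
the disjoint union of the sets $\Delta_j$ which permutes these sets
transitively. The \emph{component} $W_j$ is the group induced on $\Delta_j$ by
its stabilizer in $Q$.

\begin{lem}\label{lem:component}
The components of a transitive product action are transitive.
\end{lem}

\begin{proof}
Let $O$ be an orbit of $Q$ on the disjoint union. Each $O\cap\Delta_j$ is an
orbit of $W_j$, and the product of these sets is non-empty and $Q$-invariant.
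Hence $O\cap\Delta_j=\Delta_j$ for all $j$.
\end{proof}

The next proposition explains the role of $L$. Its irreducible affine case
goes back to Baumeister \cite{Baumeister}; for soluble stabilizers see also
\cite{Byott2024}. We include a proof.

\begin{prop}\label{prop:affine}
Let $Q$ act transitively on a finite set $\Omega$, and suppose that its image
normalizes a soluble transitive subgroup $K$ of $\Sym(\Omega)$. Then
$[Q]-[Q_\omega]$ is a non-negative multiple of $[L]$ for every
$\omega\in\Omega$. This applies, in particular, to a transitive product action
with soluble components.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:component} on taking
$K=W_1\times\dots\times W_h$.

We use induction on $|\Omega|$, and assume that $|\Omega|>1$. The kernel of
the action does not affect $[Q]-[Q_\omega]$, so let $Q\le\Sym(\Omega)$. If
$KQ$ has a non-trivial block $\Delta$ containing $\omega$, apply induction to
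$Q$ acting on the block system and to $Q_\Delta$ acting on $\Delta$, and add
the results. We may therefore assume that $KQ$ is primitive for every choice
of $K$. A minimal normal subgroup $V$ of $KQ$ contained in $K$ is then a
regular elementary abelian $p$-group, and $VQ$ is also primitive. So $\Omega$
is an affine space over $V$, and $Q$ is a group of affine transformations
whose linear action on $V$ is irreducible. If $V\le Q$, then $Q=VQ_\omega$ and
$[Q]=[Q_\omega]$. Assume from now on that $V\cap Q=1$, so that the linear
action is faithful.

We need an observation about affine transformations of an affine space over a
finite $\F_p$-space $U$.
\begin{quote}
$(*)$ If a group $R$ of such transformations has no trivial composition factor
on $U$, then its centralizer in the affine group has a fixed point.
\end{quote}
Indeed, the annihilator of $U$ in $\F_pR$ is not contained in the augmentation
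ideal, so it contains an element $\sum a_rr$ with $\sum a_r=1$. The affine
combination $\sum a_r\,r(x)$ does not depend on the point $x$. It is therefore
fixed by every affine transformation commuting with $R$.

Let $J$ be a minimal normal subgroup of $Q$. It fixes no point of $\Omega$ and
no non-zero vector of $V$, so it is neither a $p'$-group nor a $p$-group.
Hence $J=T_1\times\dots\times T_k$ with $T_i\simeq T$ non-abelian simple. By
Clifford's theorem $V$ is a direct sum of irreducible $J$-modules $U$, and the
number of factors $T_i$ acting non-trivially on $U$ does not depend on $U$. As
a $J$-set, $\Omega$ is the product of corresponding affine spaces $\Omega_U$.
If two factors $T_i$ and $T_j$ act non-trivially on $U$, then $T_j$ fixes a
point of $\Omega_U$ by $(*)$. This point is unique, so $J$ fixes it. This
cannot happen for all $U$, and so it happens for none.

It follows that $V=V_1\oplus\dots\oplus V_k$ with $V_i=[V,T_i]$, and that $Q$
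has a product action on $\Omega=\Omega_1\times\dots\times\Omega_k$, where
$\Omega_i$ is an affine space over $V_i$. For $j\ne i$ the perfect group $T_j$
acts on $\Omega_i$ by translations, hence trivially. The component $X$ on
$\Omega_1$ is transitive. Its normal subgroup $C_X(T_1)$ has a fixed point by
$(*)$, so it is trivial. Thus $X$ is almost simple with socle $T$, and it acts
faithfully on $V_1$. Let $T$ have $c$ orbits of length $m$ on $\Omega_1$. Then
\[
 mc=|V_1|=p^d,\qquad m>1,\qquad c\text{ divides }|\Out(T)|,
\]
and $(T,m)$ is listed in (F1).

Suppose that $c>1$. Then $p$ divides $|\Out(T)|$, which excludes the four
individual pairs in (F1). Three cases remain.

If $T=\Alt(m)$, then $m=2^a\ge8$, $X=\Sym(m)$ and $d=a+1$. For $a=3$ this
contradicts $|\Sym(8)|>|\GL_4(2)|$. For $a\ge4$, an elementary abelian
$3$-subgroup of $X$ gives $d\ge2\lfloor m/3\rfloor>a+1$.

If $T=\PSL_n(q)$ and $p=2$, then $n=2$, $q=2^a-1$ is prime and $d=a+1$. The
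Frobenius subgroup of order $q(q-1)/2$ gives $d\ge(q-1)/2$, so $q=7$ and
$d=4$. But $V_1$ has no trivial composition factor, and the non-trivial
irreducible $\F_2L$-modules have dimension $3$ or $8$.

If $T=\PSL_n(q)$ and $p$ is odd, then $n\ge3$ or $q$ is even. Put $u=q^{n-1}$.
The group $T$ has an elementary abelian $p'$-subgroup of order $u$ whose
normalizer is transitive on its non-trivial characters, so $d\ge u-1$. Also
$m<2u$ and $c\le|\Out(T)|_p\le u$. Hence $3^{u-1}<2u^2$, which forces $u\le4$.
Then $T$ is $\PSL_2(4)$ or $\PSL_3(2)$, and $p$ does not divide $|\Out(T)|=2$.

Therefore $c=1$ and $|V_1|=m$. The action on the non-zero vectors shows that
$T$ has a proper subgroup of index less than $m$. In the list (F1) this
happens only for $(T,m)=(L,8)$; see \cite{Atlas} and \cite[Table~5.2.A]{KL}.
So $J\simeq L^k$ is transitive on $\Omega$, and $J_\omega$ is a direct product
of groups of order $21$. Now $Q=JQ_\omega$ gives
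$[Q]-[Q_\omega]=[J]-[J_\omega]=k[L]$.
\end{proof}

The following lemma is needed for primitive groups of diagonal type.

\begin{lem}\label{lem:classes}
Let $\cS_1,\dots,\cS_\ell$, with $\ell\ge2$, be distinct conjugacy classes of
self-normalizing proper subgroups of a non-abelian simple group $T$. Suppose
that a group $X$ with $T\le X\le\Aut(T)$ permutes these classes transitively
and is transitive on $\cS_1\times\dots\times\cS_\ell$. Then $\ell=2$, and the
group $X_0$ of all automorphisms of $T$ that preserve both classes is
transitive on $\cS_1\times\cS_2$.
\end{lem}

\begin{proof}
We may take $X$ to be the full stabilizer of $\{\cS_1,\dots,\cS_\ell\}$ in
$\Aut(T)$. Let $S_i\in\cS_i$, and put $S=S_1$ and $n=|T:S|$. Then
\begin{equation}\label{eq:divides}
 n^\ell\ \text{ divides }\ |\Aut(T)|.
\end{equation}
When $\ell=2$, the conclusion holds if $T=S_1S_2$. It also holds if an
involution $g\in\Aut(T)$ interchanges the two classes, because then
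$X=X_0\langle g\rangle$ and $g$ fixes the point $(S,S^g)$.

For every odd prime $r$ dividing $|T|$ one has $|\Out(T)|_r<|T|_r$. This only
needs checking for groups of Lie type over $\F_q$, with $q=p^f$. There it
follows from the order formulas, since $q>f$ and
\begin{equation}\label{eq:lifting}
 r\mid q^e\pm1\quad\text{implies}\quad (q^e\pm1)_r\ge r f_r .
\end{equation}
So \eqref{eq:divides} shows that $r$ divides $|S|$, and we go through the
cases of (F3).

In case (a) we have $|\Out(T)|\le2$, and $\Aut(T)$ splits over $T$. Hence
$\ell=2$ and an involution interchanges the classes. In case (b), $n^2$ is
divisible by $5^4$, $3^8$, $3^8$ or $3^4$, respectively, contrary to
\eqref{eq:divides}. In case (c) there are two classes, and $T=S_1S_2$.

In case (d), every proper subgroup of order divisible by $7$ has index
divisible by $5$. As $|\Aut(T)|_5=25$, we get $\ell=2$. Since
$\Aut(T)=T\rtimes\Sym(3)$, the set $X\setminus X_0$ contains an involution.

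In case (e), the displayed subgroup has index $2$ in its normalizer in $T$, so
$S$ is that normalizer. Its class is invariant under $\Aut(T)$ unless
$T=\Sp_4(q)$ with $q$ even. In that case the class has exactly two images
under $\Aut(T)$, represented by $\mathrm O_4^-(q)$ and $\Sp_2(q^2).2$, and $T$
is the product of these two subgroups \cite{LPS1990}.

In case (f), we may assume that $S$ is the stabilizer of a non-singular
$1$-space, so that $n=q^{m-1}(q^m-1)/\gcd(2,q-1)$. Such stabilizers form
$\gcd(2,q-1)$ classes. For $m>4$ these classes are permuted by $\Aut(T)$, so
$\ell=2$. For $m=4$ their images under triality must be added. If $r$ is an
odd prime divisor of $q^2+1$, then in this case $|T|_r=n_r^2$, and
$|\Out(T)|_r<n_r$ by \eqref{eq:lifting}. So again $\ell=2$. If $S_2$ is not
the stabilizer of a $1$-space, then $m=4$, $S_2$ is an irreducible subgroup
$\Omega_7(q)$, and $T=S_1S_2$ \cite{LPS1990}. Otherwise $q$ is odd, and the
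two classes correspond to vectors of square and of non-square norm. Take a
hyperbolic basis $e_i,f_i$ and a non-square $\mu\in\F_q$. The similarity
$e_i\mapsto f_i$, $f_i\mapsto\mu e_i$ has scalar square, and it induces an
involution that interchanges the classes.
\end{proof}

\begin{theo}\label{thm:defect}
If $Y=AB$ is a factorization of a finite group, then $\delta(Y;A,B)\in\cD$.
\end{theo}

\begin{proof}
We use induction on $|Y|$ and, for fixed $Y$, on $|Y:A|+|Y:B|$. The defect is
symmetric in $A$ and $B$, and it is zero if one of them is $Y$. If $A<A_1<Y$,
then $A_1=A(A_1\cap B)$ and
\[
 \delta(Y;A,B)=\delta(Y;A_1,B)+\delta(A_1;A,A_1\cap B).
\]
If $J$ is a normal subgroup of $Y$ contained in $A$, then
$A\cap BJ=(A\cap B)J$, and therefore
\[
 \delta(Y;A,B)=\delta(Y/J;A/J,BJ/J).
\]
So we may assume that $A$ and $B$ are maximal and core-free.

If $Y$ has an abelian minimal normal subgroup, that subgroup is transitive on
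the cosets of $A$, and $[A]=[Y]$. Then $\delta(Y;A,B)=[B]-[A\cap B]$ is a
multiple of $[L]$ by Proposition~\ref{prop:affine}. If $Y$ is almost simple,
the defect lies in $\cD$ by definition. Assume therefore that the socle of $Y$
is $M=T_1\times\dots\times T_k$, where $k\ge2$ and $T_i\simeq T$ is
non-abelian simple. Then $Y=AM=BM$. Put $A_0=A\cap M$ and $B_0=B\cap M$. By
the O'Nan--Scott theorem \cite{LPS1988}, each of $A_0$ and $B_0$ has one of
the following forms.
\begin{enumerate}
\item[(P)] It is a direct product of non-trivial proper subgroups, one in each
$T_i$. In this case $Y$ permutes the $T_i$ transitively.
\item[(D)] It is a direct product $D_1\times\dots\times D_h$, where
$\{1,\dots,k\}$ is partitioned into sets $I_1,\dots,I_h$ of the same size
$\ell\ge2$, and $D_j\simeq T$ is a full diagonal subgroup of
$\prod_{i\in I_j}T_i$. The $D_j$ are called \emph{strips}.
\item[(R)] It is trivial. In this case $Y/M$ acts faithfully on
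$\{T_1,\dots,T_k\}$.
\end{enumerate}

\smallskip\noindent\emph{Type (R) does not occur.}
Suppose that $A_0=1$. The cosets of $A$ form a regular $M$-set, on which $B_0$
has $|M:B_0|$ orbits. These are permuted transitively by $B/B_0\simeq Y/M$, so
$|M:B_0|$ divides $k!$. If $B_0$ has type (P) or (R), this index is the $k$-th
power of an integer greater than $1$. If $B_0$ has type (D), the index is
$|T|^{k-k/\ell}$, which is divisible by $2^k$ because $4$ divides $|T|$. But
$k!$ is not divisible by the $k$-th power of any prime.

\smallskip\noindent\emph{The two subgroups cannot both have type (D).}
Suppose that they do. As in \cite{PS}, we use a graph on the strips. Its
vertices are the strips of $A_0$ and those of $B_0$, and for each $i$ one edge
joins the two strips that project onto $T_i$. Every vertex has degree at least
$2$, so the graph has a cycle; two parallel edges count as a cycle. The two
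projections onto $T_i$ give an isomorphism between the ends of the edge $i$.
Composing these around a cycle $\gamma$, we obtain an automorphism of a strip.
Its order $o_\gamma$ does not depend on the starting point or on the
direction.

For $m=(m_1,\dots,m_k)\in M$, define $o_\gamma(m)$ in the same way from the
pair $(A_0^m,B_0)$, which has the same graph. Since $Y=AB$, there is $b\in B$
with $A_0^m=A_0^b$. Conjugation by $b$ carries $(A_0,B_0)$ to $(A_0^m,B_0)$.
Hence $\sum_\gamma o_\gamma(m)$, summed over all cycles, does not depend on
$m$.

Now choose $m$ uniformly at random. Identify the strips of $A_0^m$ with those
of $A_0$ by conjugation. The effect of $m$ is then to compose the projection
onto $T_i$ with conjugation by $m_i$, for each $i$. Let $i$ be an edge of
$\gamma$, and fix all $m_j$ with $j\ne i$. The automorphism attached to
$\gamma$ is then uniformly distributed on a coset of $T$ in $\Aut(T)$, and
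this coset does not depend on the $m_j$. So $o_\gamma(m)$ is independent of
$(m_j)_{j\ne i}$, and by (F2) it is not constant. If $\gamma'\ne\gamma$ is
another cycle, some edge of $\gamma$ is not in $\gamma'$. The random variables
$o_\gamma(m)$ are therefore pairwise independent, and their sum has positive
variance. This is a contradiction.

\smallskip\noindent\emph{The remaining cases.}
By symmetry we may assume that $B_0=S_1\times\dots\times S_k$ has type (P) and
that $A_0$ has type (P) or (D). In both cases write
$A_0=D_1\times\dots\times D_h$ with $D_j\le\prod_{i\in I_j}T_i$, where $h=k$
and $I_j=\{j\}$ in type (P). Maximality gives $N_Y(A_0)=A$ and $N_Y(B_0)=B$.
In particular $S_i$ is self-normalizing in $T_i$, and so is $D_i$ in type (P).

Let $\cS_i$ be the conjugacy class of $S_i$ in $T_i$. The conjugates of $B_0$
form the set $\cS_1\times\dots\times\cS_k$, and $A$ is transitive on it. Let
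$\Delta_j$ be the set of orbits of $D_j$ on $\prod_{i\in I_j}\cS_i$. The
orbits of $A_0$ on the conjugates of $B_0$ form the set
$\Delta_1\times\dots\times\Delta_h$. On this set $A$ has a transitive product
action with point stabilizer $(A\cap B)A_0$. From $[B]-[Y]=[B_0]-[M]$ and
$[(A\cap B)A_0]=[A\cap B]+[A_0]-[A_0\cap B_0]$ we obtain
\begin{equation}\label{eq:split}
 \delta(Y;A,B)=\bigl([A]-[(A\cap B)A_0]\bigr)+\varepsilon,\qquad
 \varepsilon=[A_0]+[B_0]-[A_0\cap B_0]-[M].
\end{equation}
We shall show that the components of this product action are soluble, and that
$\varepsilon$ is $h$ times the defect of a factorization of a subgroup of
$\Aut(T)$. The first term in \eqref{eq:split} then lies in $\cD$ by
Proposition~\ref{prop:affine}. So does $\varepsilon$, by induction, because
$|\Aut(T)|<|T|^2\le|Y|$.

Suppose that $A_0$ has type (P). Let $H$ be the image of $N_A(T_1)$ in
$\Aut(T_1)$. It normalizes $D_1$, so $H\cap T_1=D_1$ and $H/D_1$ is soluble.
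The component on $\Delta_1$ is a quotient of $H/D_1$. By
Lemma~\ref{lem:component}, $H$ is transitive on $\cS_1$. Hence $X=T_1H$ has
the factorization $X=HK$ with $K=N_X(S_1)$. Since $X/T_1$ is soluble,
\[
 \delta(X;H,K)=[D_1]+[S_1]-[D_1\cap S_1]-[T].
\]
For each $i$, some element of $A$ carries $(T_i,D_i,S_i)$ to $(T_1,D_1,S_1)$.
Therefore $\varepsilon=h\,\delta(X;H,K)$.

Finally, suppose that $A_0$ has type (D). For $i\in I_j$, use the projection
from $D_j$ onto $T_i$ to regard $\cS_i$ as a conjugacy class of subgroups of
$D_j$. A conjugate of $B_0$ is then a tuple $(U_1,\dots,U_k)$ of subgroups of
$A_0$, and $A$ acts by conjugating and permuting the entries. By transitivity,
the number of pairs of equal entries is the same for all tuples. If two
classes $\cS_i$ coincided, we could choose a tuple with equal entries wherever
the classes coincide, and then lower this number by changing one entry. So the
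classes are distinct.

Consequently $N_A(D_1)$ acts on $\prod_{i\in I_1}\cS_i$ through its image $X$
in $\Aut(D_1)$. The component on $\Delta_1$ is a quotient of the soluble group
$X/D_1$. The group $X$ permutes the classes $\cS_i$ with $i\in I_1$
transitively, and by Lemma~\ref{lem:component} it is transitive on their
product. Lemma~\ref{lem:classes} now gives $|I_1|=2$, say $I_1=\{1,2\}$, and a
factorization
\[
 X_0=N_{X_0}(U_1)\,N_{X_0}(U_2),\qquad D_1\le X_0\le\Aut(D_1),
\]
where $U_1$ and $U_2$ are the subgroups of $D_1$ corresponding to $S_1$ and
$S_2$. Its defect is $2[S_1]-[U_1\cap U_2]-[T]$. Moreover
$U_1\cap U_2=D_1\cap B_0$. The group $A_0\cap B_0$ is the direct product of
the subgroups $D_j\cap B_0$, and these are isomorphic by the transitivity of
$A$ on the strips and of $X$ on $\cS_1\times\cS_2$. Hence
\[
 \varepsilon=h\bigl([T]+2[S_1]-[U_1\cap U_2]-2[T]\bigr)
\]
is $h$ times that defect.
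\end{proof}

\section{Proof of the Main Theorem and consequences}

\begin{proof}[Proof of the Main Theorem]
Suppose that $G\times C$ is a regular subgroup of $Y=\Hol(N\times C)$, and put
$A=\Aut(N\times C)$. Then $Y$ is the product of $A$ and $G\times C$, and these
subgroups intersect trivially. The defect of this factorization is
$[G\times C]-[N\times C]=[G]-[N]$. By Theorem~\ref{thm:defect} it has the form
\eqref{eq:main}.

Conversely, assume \eqref{eq:main}, with $\delta_i=\delta(X_i;H_i,K_i)$. Let
$(E,E')$ be $(C_{168},L)$ if $z\ge0$, and $(L,C_{168})$ otherwise. Put
\begin{equation}\label{eq:PP}
 P=E^{|z|}\times\prod_{i=1}^s\bigl(X_i\times(H_i\cap K_i)\bigr),\qquad
 P'=(E')^{|z|}\times\prod_{i=1}^s(H_i\times K_i).
\end{equation}
By Lemmas~\ref{lem:formal} and~\ref{lem:moves}, $P\sto P'$; in particular
$|P|=|P'|$. Also $[P']-[P]=[G]-[N]$. The groups $N\times P'$ and $G\times P$
have the same order and the same non-abelian composition factors, so they have
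the same composition factors. Theorem~\ref{thm:same} gives
\[
 N\times P\sto N\times P'\sto G\times P,
\]
and cancelling $P$ yields $N\sto G$. The last part of the Main Theorem is
Theorem~\ref{thm:same}.
\end{proof}

By Theorem~\ref{thm:defect}, defects of arbitrary factorizations may be used
when verifying \eqref{eq:main}. For example, $\Sym(n)$ is the product of
$\Sym(n-1)$ and a cyclic group, and $\PGL_n(q)$ is the product of a point
stabilizer and a Singer cycle. The defects are $[\Alt(n-1)]-[\Alt(n)]$ and
$[\PSL_{n-1}(q)]-[\PSL_n(q)]$. So if the non-abelian composition factors of
$N$ are alternating or linear, then $N\sto G$ for every soluble group $G$ of
the same order. The intersection can also contribute: the factorization
$\Sym(2m)=\Sym(2m-1)\,(\Sym(m)\wr C_2)$ gives
\[
 \Alt(2m)\times\Alt(m-1)\sto\Alt(2m-1)\times\Alt(m)\times C_2\qquad(m\ge6).
\]

Call a non-abelian simple group \emph{factorizable} if it is the socle of an
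almost simple group with a maximal factorization.

\begin{cor}\label{cor:largest}
Let $G$ and $N$ be groups of the same order.
\begin{enumerate}
\item[\rm(i)] Suppose that $N\sto G$. Among the non-abelian simple groups
other than $L$ whose multiplicities in $G$ and $N$ differ, let $T$ have
largest order. Then $T$ is factorizable and occurs more often in $N$ than in
$G$.
\item[\rm(ii)] Both $N\sto G$ and $G\sto N$ hold if and only if $[G]-[N]$ is a
multiple of $[L]$.
\item[\rm(iii)] If no composition factor of $N$ is factorizable, then
$N\sto G$ if and only if $[G]-[N]$ is a multiple of $[L]$.
\item[\rm(iv)] If $G$ is non-abelian simple, then $N\sto G$ if and only if
$N\simeq G$ or $G\simeq L$.
\end{enumerate}
\end{cor}

\begin{proof}
The defect of a maximal factorization with socle $T$ is $-[T]$ plus an integer
combination of simple groups of smaller order. For $T=L$ it is $-[L]$, so we
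may assume that no socle in \eqref{eq:main} is $L$. Let $t$ be the largest
order of a socle that occurs. A simple group other than $L$ of order greater
than $t$ has coefficient zero in \eqref{eq:main}. For one of order $t$, the
coefficient is minus the number of terms with that socle. This proves (i). The
other parts follow from (i) and the Main Theorem.
\end{proof}

\begin{cor}\label{cor:invariants}
Let $f$ be a real-valued isomorphism invariant of finite groups such that
$f(G\times H)=f(G)+f(H)$ for all $G$ and $H$. The inequality
$f(B,\circ)\le f(B,+)$ holds for every finite skew brace $B$ if and only if
\begin{enumerate}
\item[\rm(i)] $f(G)$ is the sum of the values of $f$ on the composition
factors of $G$, for every $G$;
\item[\rm(ii)] $f(\PSL_2(7))=f(C_{168})$;
\item[\rm(iii)] $f(H)+f(K)\le f(X)+f(H\cap K)$ for every maximal factorization
$X=HK$ of an almost simple group.
\end{enumerate}
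\end{cor}

\begin{proof}
If the inequality holds for all skew braces, then $N\sto G$ implies
$f(G)\le f(N)$. So Theorem~\ref{thm:same} gives (i), and Lemma~\ref{lem:moves}
gives (ii) and (iii). Conversely, assume (i)--(iii), let $N\to G$, and take
$P$ and $P'$ as in \eqref{eq:PP}. By (i) we have $f(G)-f(N)=f(P')-f(P)$, and
this is at most zero by (ii) and (iii).
\end{proof}

We end with the soluble case in the language of Hopf--Galois theory.

\begin{cor}
Let $E/K$ be a Galois extension of number fields with soluble Galois group
$G$, and let $N$ be any soluble group of order $|G|$. Then there is a finite
Galois extension $E_1/K$, linearly disjoint from $E$ and with soluble Galois
group $C$, such that $EE_1/K$ has a Hopf--Galois structure of type
$N\times C$.
\end{cor}

\begin{proof}
Take a soluble group $C$ with $N\times C\to G\times C$, and let $r>\log_2|G|$.
By Shafarevich's theorem \cite[Section~9.6]{NSW}, $C^r$ is a Galois group over
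$K$. This gives $r$ linearly disjoint Galois extensions of $K$ with group $C$.
Their intersections with $E$ are linearly disjoint subfields of $E$, so one of
these intersections is $K$. For the corresponding extension $E_1$, the Galois
group of $EE_1/K$ is $G\times C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachiller}
D. Bachiller, \emph{Counterexample to a conjecture about braces},
J. Algebra \textbf{453} (2016), 160--176.

\bibitem{Baumeister}
B. Baumeister, \emph{Factorizations of primitive permutation groups},
J. Algebra \textbf{194} (1997), 631--653.

\bibitem{Byott1996}
N.~P. Byott, \emph{Uniqueness of Hopf Galois structure for separable field
extensions}, Comm. Algebra \textbf{24} (1996), 3217--3228.

\bibitem{Byott2004}
N.~P. Byott, \emph{Hopf--Galois structures on field extensions with simple
Galois groups}, Bull. London Math. Soc. \textbf{36} (2004), 23--29.

\bibitem{Byott2015}
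N.~P. Byott, \emph{Solubility criteria for Hopf--Galois structures},
New York J. Math. \textbf{21} (2015), 883--903.

\bibitem{Byott2024}
N.~P. Byott, \emph{On insoluble transitive subgroups in the holomorph of a
finite soluble group}, J. Algebra \textbf{638} (2024), 1--31.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{Damele}
M. Damele, \emph{Determinant characters and multiplicative solubility of
finite skew braces}, arXiv:2610.28420 (2026).

\bibitem{DFT}
M. Di Matteo, M. Ferrara and M. Trombetti, \emph{A counterexample to Byott's
conjecture for finite skew braces}, arXiv preprint (July 2026).

\bibitem{GP}
C. Greither and B. Pareigis, \emph{Hopf Galois theory for separable field
extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem{GV}
L. Guarnieri and L. Vendramin, \emph{Skew braces and the Yang--Baxter
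equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem{Guralnick}
R.~M. Guralnick, \emph{Subgroups of prime power index in a simple group},
J. Algebra \textbf{81} (1983), 304--311.

\bibitem{KL}
P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite
Classical Groups}, London Math. Soc. Lecture Note Ser., vol.~129, Cambridge
University Press, 1990.

\bibitem{Kohl}
T. Kohl, \emph{Classification of the Hopf Galois structures on prime power
radical extensions}, J. Algebra \textbf{207} (1998), 525--546.

\bibitem{LPS1988}
M.~W. Liebeck, C.~E. Praeger and J. Saxl, \emph{On the O'Nan--Scott theorem
for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A
\textbf{44} (1988), 389--396.

\bibitem{LPS1990}
M.~W. Liebeck, C.~E. Praeger and J. Saxl, \emph{The maximal factorizations of
the finite simple groups and their automorphism groups}, Mem. Amer. Math. Soc.
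\textbf{86} (1990), no.~432.

\bibitem{LPS2000}
M.~W. Liebeck, C.~E. Praeger and J. Saxl, \emph{Transitive subgroups of
primitive permutation groups}, J. Algebra \textbf{234} (2000), 291--361.

\bibitem{LM}
A. Lucchini and F. Menegazzo, \emph{Generators for finite groups with a unique
minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova \textbf{98} (1997),
173--191.

\bibitem{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields},
2nd ed., Springer, Berlin, 2008.

\bibitem{PS}
C.~E. Praeger and C. Schneider, \emph{Group factorisations, uniform
automorphisms, and permutation groups of simple diagonal type},
arXiv:1611.01103 (2016).

\bibitem{SV}
A. Smoktunowicz and L. Vendramin, \emph{On skew braces (with an appendix by
N. Byott and L. Vendramin)}, J. Comb. Algebra \textbf{2} (2018), 47--86.

\bibitem{Tsang}
C. Tsang, \emph{Non-abelian simple groups which occur as the type of a
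Hopf--Galois structure on a solvable extension}, Bull. Lond. Math. Soc.
\textbf{55} (2023), 2324--2340.

\end{thebibliography}
\end{document}
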